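\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transverse instability in the Serre--Green--Naghdi system]
{Transverse instability for fast solitary waves of the Serre--Green--Naghdi system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The line solitary waves of the two dimensional Serre--Green--Naghdi system have appeared transversely stable in numerical simulations. We prove that they are spectrally and nonlinearly unstable for every speed $c>c_*$, where $c_*\approx 2.10$ is the root of an explicit equation. The threshold is sharp for long bending modes of the crest, which are damped when $1<c<c_*$. We also show that there is no purely growing one dimensional mode at any speed.
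\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Serre--Green--Naghdi model}
The subject of this paper is the system
\begin{equation}
\label{sgn}
\left|
\begin{array}{l}
h_t+\nabla\cdot(hu)=0,\\[2pt]
h\dot u+\nabla p=0,\qquad p=\frac12h^2+\frac13h^2\ddot h,
\end{array}
\right.
\end{equation}
of Serre \cite{Se} and Green--Naghdi \cite{GN}. It describes shallow water waves over a flat bottom, with no smallness assumption on the amplitude. Here $h>0$ is the depth, $u=(u_1,u_2)$ is the averaged velocity, $\nabla=(\p_x,\p_y)$, and a dot stands for $\p_t+u\cdot\nabla$. Gravity and the depth at rest are equal to one.

There is an explicit solitary wave for each speed $c>1$. Its stability is hard to decide, because the Hessian of the energy--momentum functional has infinitely many directions of each sign. Li \cite{Li1,Li2} proved linear stability in one dimension for small amplitudes. For larger waves the published evidence is numerical, and it points to stability. See \cite{Li1} and Duch\^ene--Klein \cite{DK} in one dimension, and Gavrilyuk--Klein \cite{GK}, whose simulations found the line waves transversely stable.

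Related models point the same way. The KP-II line soliton is stable \cite{APS,Mi}, and small line waves are linearly stable for the Benney--Luke equation \cite{MS} and for gravity water waves \cite{RS}. The transverse instability of Rousset--Tzvetkov \cite{RT} concerns strong surface tension.

Large solitary waves of the Euler equations, on the other hand, have two known instabilities. One is a purely growing one dimensional mode, found by Tanaka \cite{Ta} and studied rigorously by Lin \cite{Lin}. The other is an oscillatory transverse mode, found by Kataoka--Tsutahara \cite{KT} through formal asymptotics and computed profiles. Lin remarked that no unstable solitary wave had been found in approximate models such as \eqref{sgn}, and suggested that the instability of large waves is peculiar to the full problem.

Our goal is to decide whether all line solitary waves of \eqref{sgn} are transversely stable. The answer is no: \eqref{sgn} has the second of the two instabilities, although it never has the first.

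Our approach resembles one that Hakkaev, Stanislavova and Stefanov \cite{HSS} used for the Boussinesq `abc' system. They reduce stability to the sign of an index attached to the generalized kernel, and evaluate it by differentiating the explicit waves in the speed. Their counting formula needs a Hessian of finite Morse index, and the analogue of their index, $P'(c)$ below, never changes sign. We show that the same generalized eigenvector carries a second index, namely the jump of its velocity potential across the wave. This one does change sign, and it controls the transverse modes.

\subsection{The traveling wave solutions}
For $c>1$ let $\alpha=\sqrt{3(c^2-1)}/c$ and
\begin{equation}
\label{wave}
H(x)=1+(c^2-1)\sech^2\frac{\alpha x}2,\qquad u_c=c\Big(1-\frac1H\Big).
\end{equation}
Then $h=H(x-ct)$, $u=u_c(x-ct)e_1$ solves \eqref{sgn}. We also put
\[
\Sigma=-\frac c3HH',\qquad K_c=u_c+\frac{\Sigma'}H,\qquad \vp_c(x)=-\int_x^\infty K_c .
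\]
The mass, energy, momentum and potential jump of the wave are
\begin{equation}
\label{integrals}
M=\int_\R(H-1),\quad E=\int_\R Hu_c^2,\quad P=\int_\R(H-1)K_c,\quad \Phi=\int_\R K_c .
\end{equation}
A prime on these four quantities means $d/dc$.

\subsection{Notions of stability}
We use the frame moving with the wave, so that $\p_t$ becomes $\p_t-c\p_x$.

\begin{definition}
A number $\la$ with $\Re\la>0$ is an unstable eigenvalue at the wave number $k\in\R$ if the linearization of \eqref{sgn} about \eqref{wave} has a solution $e^{\la t+iky}f(x)$ with $0\ne f\in H^\infty(\R)^3$. The wave is transversely spectrally unstable if there is such a $\la$ for some $k\neq0$.
\end{definition}

For the nonlinear problem we measure instability by $\|u_2\|_{L^2}$. This vanishes on every one dimensional flow, so its growth cannot be explained by a translation of the wave or a change of its speed.

\subsection{Main results}
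Throughout, $c=\cosh\theta$ and $s=\sinh\theta=\sqrt{c^2-1}$, with $\theta>0$.

\begin{theorem}
\label{th1}
The equation
\begin{equation}
\label{cstar}
2\sqrt{c^2-1}\,\log\big(c+\sqrt{c^2-1}\big)=c(c^2-2)
\end{equation}
has exactly one root $c_*>1$, and $2.10<c_*<2.11$. For every $c>1$ there are $k_0,\delta>0$ and an analytic function
\[
\la(k)=i\gamma k+\beta k^2+O(k^3),\qquad |k|<k_0,
\]
with the following property. For $0<|k|<k_0$, the unstable eigenvalues in $|\la|<\delta$ are $\la(k)$ and $\overline{\la(k)}$ if $\Re\la(k)>0$, and there are none otherwise. Here $\gamma=\sqrt{E/P'}>0$ and
\begin{equation}
\label{beta}
\beta=-\frac{\Phi'\,(ME'-M'E)}{2(P')^2}
=\frac{c^2\,[c(c^2-2)-2s\theta]\,[sc(2s^2-1)+\theta]}{2\sqrt3\,s^2\,(2sc-\theta)^2}.
\end{equation}
The number $\beta$ has the sign of $c-c_*$. In particular, every wave with $c>c_*$ is transversely spectrally unstable, at all sufficiently small $k\neq0$.
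\end{theorem}

The instability persists in the nonlinear system, for both localized and periodic perturbations.

\begin{theorem}
\label{th2}
Let $c>c_*$. Let $\Omega=\R^2$, or $\Omega=\R\times(\R/L\mathbf Z)$ with $L$ sufficiently large. There is $\delta_0>0$ such that for every $\ell\ge3$ and $0<\delta<1$, the system \eqref{sgn} has a solution with $(h-H,u-u_ce_1)\in C([0,T];H^3(\Omega))$, $T\le C_\ell(1+|\log\delta|)$, and
\[
\|(h-H,u-u_ce_1)|_{t=0}\|_{H^\ell(\Omega)}\le\delta,\qquad \|u_2(T)\|_{L^2(\Omega)}\ge\delta_0 .
\]
The initial data can be taken to be a potential flow, in the sense of Section \ref{sec:ode}.
\end{theorem}

Our last result excludes Tanaka's instability at all amplitudes.

\begin{theorem}
\label{th3}
For every $c>1$, there is no real unstable eigenvalue at $k=0$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The mechanism of Theorem \ref{th1}, a growth rate that first appears at order $k^2$, is the one discovered in \cite{KT} for the Euler equations. Formula \eqref{beta} is a rigorous and explicit counterpart of their criterion. Criteria of first order in $k$, as in \cite{Br}, only detect the neutral term $i\gamma k$.
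\item The critical amplitude $c_*^2-1\approx3.4$ is well above that of the highest solitary water wave. Thus the model reproduces the instability, but at a different height.
\item For $c<c_*$ we do not claim full stability. Theorem \ref{th1} concerns small $(\la,k)$, and Theorem \ref{th3} concerns real $\la$. The case $c=c_*$ is not decided.
\end{enumerate}

\section{Preliminaries}

\subsection{The eigenvalue problem as a first order system}
\label{sec:ode}
We recall the potential form of \eqref{sgn}; see \cite{GT}. Set
\[
\si=-\frac{h^3}3\nabla\cdot u,\qquad K=u+\frac{\nabla\si}h,\qquad
B=\frac{|u|^2}2+\frac{u\cdot\nabla\si}h-\frac{9\si^2}{2h^4}+h-1 .
\]
The mass equation gives $\dot h=3\si/h^2$ and $p=\frac12h^2+\dot\si-6\si^2/h^3$. Since the material derivative of $\nabla\si$ is $\nabla\dot\si-\sum_i\p_i\si\,\nabla u_i$, we obtain
\begin{equation}
\label{kelvin}
\dot u+\frac{\nabla p}h=(\p_t-c\p_x)K+(\curl K)\,(-u_2,u_1)+\nabla B .
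\end{equation}
A potential flow is one with $K=\nabla\vp$. Thus \eqref{sgn} holds whenever
\begin{equation}
\label{pot}
\left|
\begin{array}{l}
(\p_t-c\p_x)h+\nabla\cdot(hu)=0,\\[2pt]
(\p_t-c\p_x)\vp+B=0,\\[2pt]
\nabla\cdot u+3\si/h^3=0,
\end{array}
\right.
\qquad u=\nabla\vp-\frac{\nabla\si}h .
\end{equation}
The wave is the steady solution $(h,\vp,\si)=(H,\vp_c,\Sigma)$. Write $V=u_c-c=-c/H$.

Every unstable mode is potential. Indeed, by \eqref{kelvin}, the perturbation $\varpi$ of $\curl K$ solves $\la\varpi+(V\varpi)'=0$, which has no nonzero $L^2$ solution if $\Re\la>0$. Then \eqref{kelvin} gives $\la\,\delta K=\nabla(c\,\delta K_1-\delta B)$. Hence \eqref{sgn} and \eqref{pot} have the same unstable eigenvalues.

Next we solve \eqref{pot} for the $x$ derivatives. Let $v=u_1-c$, $j=hv$, and
\[
\ch(\si,j,v)=cj+\frac{jv}2+\Big(1+\frac{c^2}2\Big)h-\frac{h^2}2-\frac{3\si^2}{2h^3},\qquad h=\frac jv .
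\]
Up to terms quadratic in the $y$ derivatives, \eqref{pot} is equivalent to
\begin{equation}
\label{spatial}
\begin{aligned}
\vp_x&=\ch_j-\vp_t/v, &\qquad j_x&=-h_t-\p_y(hu_2),\\
\si_x&=-\ch_v-h\vp_t/v, & v_x&=\ch_\si-\p_yu_2 .
\end{aligned}
\end{equation}
From here until the end of Section \ref{sec:index}, $Y=(\vp,\si,j,v)$ denotes a perturbation of these variables, and
\[
\eta=\frac{j-Hv}V,\qquad \psi=\vp-\frac\si H .
\]
So $\eta$ is the perturbation of $h$, and $ik\psi$ is that of $u_2$. With $\tau=k^2$, the linearization of \eqref{spatial} reads
\begin{equation}
\label{ode}
Y'=(A_0+\la A_1+\tau A_2)Y,
\end{equation}
where $A_0(x)$ is the Jacobian of $(\ch_j,-\ch_v,0,\ch_\si)$ along the wave, and
\[
A_1Y=(-\vp/V,\,-H\vp/V,\,-\eta,\,0),\qquad A_2Y=(0,\,0,\,H\psi,\,\psi).
\]
In particular,
\begin{equation}
\label{mass}
j'=-\la\eta+\tau H\psi .
\end{equation}

Split $Y$ into $a=(\vp,\si)$ and $b=(j,-v)$, and introduce the bilinear form
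\[
\omega(Y,\tilde Y)=a\cdot\tilde b-b\cdot\tilde a .
\]
The steady one dimensional part of \eqref{spatial} is the canonical system $a'=\ch_b$, $b'=-\ch_a$, so the flow of $A_0$ preserves $\omega$. Moreover,
\[
\omega(A_1Y,\tilde Y)=\eta\tilde\vp-\vp\tilde\eta,\qquad \omega(A_2Y,\tilde Y)=-H\psi\tilde\psi .
\]
Therefore, if $Y$ and $\tilde Y$ solve \eqref{ode} with parameters $(\la,\tau)$ and $(\tilde\la,\tilde\tau)$,
\begin{equation}
\label{green}
\frac d{dx}\,\omega(Y,\tilde Y)=(\la+\tilde\la)(\eta\tilde\vp-\vp\tilde\eta)-(\tau-\tilde\tau)H\psi\tilde\psi .
\end{equation}
Finally, $H$ is even and $\Sigma$ is odd. So if $Y=(a,b)$ is a solution for $(\la,\tau)$, then $Y^\sharp(x)=(-a(-x),b(-x))$ is a solution for $(-\la,\tau)$.

\subsection{The instability index}
The matrix in \eqref{ode} tends to a limit $A_\infty(\la,\tau)$ at the rate $e^{-\alpha|x|}$. The eigenvalues $\nu$ of $A_\infty$ are the roots of
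\begin{equation}
\label{char}
(\la-c\nu)^2(3+\tau-\nu^2)=3(\nu^2-\tau).
\end{equation}
Let $\tau\ge0$. A root on the imaginary axis forces $\Re\la=0$. For large real $\la$, two roots are close to $\pm\sqrt{3+\tau}$ and two are asymptotic to $\la/c$. Consequently, for all $\Re\la>0$, one root has negative real part and three have positive real part.

At $(\la,\tau)=(0,0)$ the roots are $-\alpha,0,0,\alpha$. The root $-\alpha$ continues analytically to a simple root $\nu_-(\la,\tau)$, which lies strictly to the left of the others. Let $e(\la,\tau)$ be an analytic eigenvector. Writing $A$ for the matrix in \eqref{ode}, the Volterra equation
\[
W(x)=e-\int_x^\infty e^{(A_\infty-\nu_-)(x-x')}(A(x')-A_\infty)W(x')\,dx'
\]
defines a nonzero solution $Y(x;\la,\tau)=e^{\nu_-x}W(x)$ of \eqref{ode}. It is analytic in $(\la,\tau)$ near $(0,0)$ and may be taken real for real parameters. Together with its parameter derivatives, it is $O(e^{-\alpha x/2})$ as $x\to+\infty$. We define an Evans function, in the manner of Pego--Weinstein \cite{PW}, by
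\begin{equation}
\label{evans}
\cd(\la,\tau)=-\omega(Y,Y^\sharp)=-2\,a(0)\cdot b(0).
\end{equation}
The middle expression is independent of $x$ by \eqref{green}.

\begin{lemma}
\label{le1}
Let $(\la,\tau)$ be small, $\Re\la>0$ and $\tau=k^2\ge0$. Then $\la$ is an unstable eigenvalue at $k$ if and only if $\cd(\la,\tau)=0$.
\end{lemma}

\begin{proof}
The solutions that decay at $+\infty$ are the multiples of $Y$. Those that decay at $-\infty$ form a three dimensional space. By \eqref{green}, they are $\omega$-orthogonal to $Y^\sharp$, which also decays at $-\infty$. Since $\omega$ is nondegenerate, they fill the whole $\omega$-complement of $Y^\sharp$. Thus $Y$ decays at $-\infty$ exactly when $\cd=0$. The decay is then exponential, and $Y\in H^\infty$.
\end{proof}

The next two propositions are proved in Sections \ref{sec:index} and \ref{sec:sign}. We write $O_n$ for $O((|\la|+|\tau|^{1/2})^n)$.

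\begin{proposition}
\label{pr1}
With a suitable normalization of $Y$,
\begin{equation}
\label{expansion}
\cd(\la,\tau)=P'\la^2+E\tau+\Phi'\la\,(M'\la^2+cM\tau)+O_4 .
\end{equation}
\end{proposition}

\begin{proposition}
\label{pr2}
For every $c>1$ we have $E'=cP'>0$ and $ME'-M'E>0$, and the two expressions in \eqref{beta} agree. The function $\Phi'$ is strictly decreasing. It has exactly one zero, which is the root $c_*\in(2.10,2.11)$ of \eqref{cstar}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
As $P'>0$, the function $\cd(\cdot,0)$ has a double zero at the origin. By Rouch\'e's theorem, $\cd(\cdot,k^2)$ has exactly two zeros in a small fixed disc when $k$ is small. The function
\[
k^{-2}\cd(kz,k^2)=P'z^2+E+k\,\Phi'z\,(M'z^2+cM)+O(k^2)
\]
is analytic in $(z,k)$, with simple zeros $z=\pm i\gamma$ at $k=0$. By the implicit function theorem, they continue to $z=\pm i\gamma+\beta k+O(k^2)$, where
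\[
2P'\beta+\Phi'\Big(cM-\frac{M'E}{P'}\Big)=0 .
\]
Since $cP'=E'$, this is \eqref{beta}. For real $k$ the two zeros are complex conjugates. Lemma \ref{le1} and Proposition \ref{pr2} give the remaining statements.
\end{proof}

\section{Proof of Proposition \ref{pr1}}
\label{sec:index}
The point is that reversibility determines the cubic terms of $\cd$ from the first derivative of $Y$ in $\la$. No higher corrector has to be computed.

\subsection{The generalized kernel}
Differentiating the wave in $x$ gives the solution
\[
Y_0=(K_c,\ \Sigma',\ 0,\ u_c'),\qquad \eta_0=H',\quad \psi_0=u_c,
\]
of $Y_0'=A_0Y_0$. Now view the wave of speed $\tilde c$ in the frame of speed $c$, and differentiate in $\tilde c$ at $\tilde c=c$. The result is a solution $-(Y_1+tY_0)$ of the time dependent linearized system, where
\[
Y_1=-(\p_c\vp_c,\ \p_c\Sigma,\ H-1,\ \p_cu_c),\qquad \eta_1=-\p_cH .
\]
For the third component we used $H\p_cu_c+V\p_cH=H-1$, which follows from $HV=-c$. Hence $Y_1'=A_0Y_1+A_1Y_0$.

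Both $Y_0$ and $Y_1$ decay exponentially at $+\infty$, and every solution of $Y'=A_0Y$ with this property is a multiple of $Y_0$. After multiplying $Y$ by a real affine function of $\la$, we may therefore assume
\[
Y=Y_0+\la Y_1+O_2\,e^{-\alpha x/2},\qquad x\ge0 .
\]
We have $\vp_c(0)=-\Phi/2$, $\Sigma(0)=u_c'(0)=0$ and $H(0)=c^2$. Thus, at $x=0$,
\begin{equation}
\label{crest}
b_0=0,\qquad a_1=(\Phi'/2,\,0),\qquad j_1=-(c^2-1).
\end{equation}

\subsection{A parity identity}
From now on $a$, $b$ and $j$ are evaluated at $x=0$. Subscripts $e$ and $o$ denote their even and odd parts in $\la$. By \eqref{green}, $\omega(Y(x;\la,\tau),Y(x;-\la,\tau))$ is constant in $x$. It tends to zero at $+\infty$, so it vanishes. At $x=0$ this says that $a_e\cdot b_o=a_o\cdot b_e$. Hence
\[
a\cdot b=a_e\cdot b_e+a_o\cdot b_o+2\,a_o\cdot b_e .
\]
Here $a_e=a_0+O_2$, $b_e=O_2$, $a_o=\la a_1+O_3$ and $b_o=\la b_1+O_3$. By \eqref{crest},
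\begin{equation}
\label{ab}
a\cdot b=a_0\cdot b_e-\tfrac12(c^2-1)\Phi'\la^2+\Phi'\la\,j_e+O_4 .
\end{equation}

\subsection{The two remaining terms}
Integrating \eqref{mass} gives $j=\int_0^\infty(\la\eta-\tau H\psi)\,dx$. Since $Hu_c=c(H-1)$, the even part is
\begin{equation}
\label{je}
j_e=-\tfrac12(M'\la^2+cM\tau)+O_4 .
\end{equation}
Next, apply \eqref{green} with $\tilde Y=Y_0$. As $\omega(Y,Y_0)=-a_0\cdot b$ at $x=0$, we get
\[
a_0\cdot b=\int_0^\infty\big[\la(\eta K_c-\vp H')-\tau H\psi u_c\big]\,dx .
\]
The even part of this is
\[
a_0\cdot b_e=\la^2\int_0^\infty\big(H'\p_c\vp_c-K_c\,\p_cH\big)\,dx-\tfrac12E\tau+O_4 .
\]
An integration by parts gives
\[
\int_0^\infty H'\p_c\vp_c\,dx=\tfrac12(c^2-1)\Phi'-\int_0^\infty(H-1)\p_cK_c\,dx ,
\]
and so
\begin{equation}
\label{a0b}
a_0\cdot b_e=\tfrac12\big((c^2-1)\Phi'-P'\big)\la^2-\tfrac12E\tau+O_4 .
\end{equation}
Inserting \eqref{je} and \eqref{a0b} into \eqref{ab}, and multiplying by $-2$, we obtain \eqref{expansion}. \qed

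\section{Proof of Proposition \ref{pr2}}
\label{sec:sign}
Substitute $r=\frac sc\tanh\frac{\alpha x}2$, which ranges over $|r|<\tanh\theta$. Then
\[
H=c^2(1-r^2),\qquad H'=-\sqrt3\,r(H-1),\qquad (H-1)\,dx=\frac{2c^2}{\sqrt3}\,dr .
\]
With $q=4/\sqrt3$, this gives $M=q\,sc$, $\int_\R(1-1/H)\,dx=q\theta$, and
\[
\frac c3\int_\R\frac{(H')^2}H\,dx=qc\int_0^{s/c}\Big(c^2r^2-\frac{r^2}{1-r^2}\Big)dr=q\Big(\frac{s^3}3+s-c\theta\Big).
\]
From \eqref{integrals} we have
\[
E=c^2\Big(M-\int_\R\big(1-\tfrac1H\big)\Big),\qquad
\Phi=c\int_\R\big(1-\tfrac1H\big)-\frac c3\int_\R\frac{(H')^2}H,\qquad P=cM-\Phi .
\]
Hence
\begin{equation}
\label{values}
E=qc^2(sc-\theta),\qquad \Phi=q\Big(2c\theta-s-\frac{s^3}3\Big),\qquad P=q\Big(2s+\frac{4s^3}3-2c\theta\Big).
\end{equation}
Using $\theta'=1/s$ and $s'=c/s$, we find
\[
P'=q(4sc-2\theta)>0,\qquad E'=cP',\qquad \Phi'=q\Big(2\theta-\frac{c(c^2-2)}s\Big),
\]
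\[
ME'-M'E=\frac{q^2c^2}s\big(sc(2s^2-1)+\theta\big).
\]
This proves the identity in \eqref{beta}. The last quantity is positive, because
$E/M=c^2(1-2\theta/\sinh2\theta)$ is a product of two positive functions with positive derivatives. Finally,
\[
\Phi''=-\frac q{s^3}\,(2c^4-5c^2+4)<0 .
\]
At $c=2.10$ we have $2\theta>2.745>2.741>c(c^2-2)/s$. At $c=2.11$ we have $2\theta<2.757<2.784<c(c^2-2)/s$. So $\Phi'$ has exactly one zero, and it lies between these speeds. \qed

\section{Proof of Theorem \ref{th2}}
We follow Grenier's method of high order approximate solutions \cite{Gr}. We construct the correctors by contour integrals, so that the unstable mode need not be the fastest growing one.

\subsection{The Cauchy problem}
Let $w=\dot h$ and $W=(h,u,w)$, and let $W_c$ correspond to the wave. Consider
\begin{equation}
\label{transport}
\big(\p_t+(u-ce_1)\cdot\nabla\big)W=F(W):=\Big(w,\ -\frac{\nabla p}h,\ \frac{3p}{h^2}-\frac32\Big),
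\end{equation}
where $p=p[W]$ solves
\begin{equation}
\label{pressure}
-\nabla\cdot\frac{\nabla p}h+\frac{3p}{h^3}=\tr\big((\nabla u)^2\big)+\frac{w^2}{h^2}+\frac3{2h}.
\end{equation}
Given \eqref{transport}, equation \eqref{pressure} says exactly that the material derivative of $\nabla\cdot u+w/h$ is zero. Thus \eqref{sgn} is equivalent to \eqref{transport}--\eqref{pressure} with data satisfying $w=-h\nabla\cdot u$.

At $h=H$ the operator in \eqref{pressure} is coercive. It is an isomorphism $H^{\ell+1}\to H^{\ell-1}$ for $\ell=2,3$, and remains one when $\|h-H\|_{H^3}$ is small. Recall that $H^2(\Omega)$ is an algebra and acts on $H^1(\Omega)$ by multiplication. It follows that on a small ball $\|W-W_c\|_{H^3}\le3r_0$, the map $F-F(W_c)$ is smooth and Lipschitz into $H^3$, and also Lipschitz for the $H^2$ norm.

For a transport equation with such a right side, Kato's theory \cite{Ka} gives a unique solution with $W-W_c\in C([0,T];H^3)$. It can be continued as long as $\|W-W_c\|_{H^3}\le2r_0$.

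Suppose that $W^a$ solves \eqref{transport} up to an error $G$, and let $R=W-W^a$, with velocity component $R_u$. Then
\[
\big(\p_t+(u-ce_1)\cdot\nabla\big)R=F(W)-F(W^a)-R_u\cdot\nabla W^a-G .
\]
While $\|W^a-W_c\|_{H^4}\le r_0$ and $\|R\|_{H^3}\le r_0$, the usual commutator estimate gives
\begin{equation}
\label{energy}
\frac d{dt}\|R\|_{H^3}\le C_0\|R\|_{H^3}+\|G\|_{H^3},
\end{equation}
where $C_0$ depends only on $c$ and $\Omega$.

\subsection{The linear problem with a source}
Let $\cl(\p_t,D_y)$, with $D_y=-i\p_y$, be the linearization of \eqref{pot} in $Z=(h,\vp,\si)$.

\begin{lemma}
\label{le2}
For each $k\in\R$, the unstable eigenvalues form a discrete subset of $\{\Re\la>0\}$. At all other points $(\la,k)$ with $\Re\la>0$, the operator $\cl(\la,k)$ has an inverse that is bounded on each $H^\ell(\R)$. These points form an open set, on which the inverse depends continuously on $(\la,k)$.
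\end{lemma}

\begin{proof}
The equation $\cl(\la,k)Z=f$ is equivalent to \eqref{ode} with a source, which is $f$ multiplied by a matrix whose entries are bounded with all derivatives. The operator $\p_x-A:H^1\to L^2$ is a compact perturbation of the invertible operator $\p_x-A_\infty$. So it is Fredholm of index zero, and it is polynomial in $(\la,k)$.

An element of its kernel yields a solution of the linearization of \eqref{transport}, periodic in $y$ and growing like $e^{\la t}$. That linearization is a transport operator plus a bounded operator on $H^3$. Hence the kernel is trivial for large $\Re\la$. The analytic Fredholm theorem now gives discreteness. The bounds in $H^\ell$ follow by differentiating the equation.
\end{proof}

\subsection{The approximate solution}
By Theorem \ref{th1}, we can fix $k_1\in(0,k_0)$ such that $\la_1=\la(k_1)$ has real part $\gamma_1>0$. On the cylinder we take $k_1=2\pi/L$. Since $\psi_0(0)=u_c(0)\ne0$, the eigenfunction has $\psi\not\equiv0$ if $k_1$ is small. Put $g=3\gamma_1/4$, and fix $N\ge2$ with $(N+1)g>C_0$. For $1\le n\le N$ let
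\[
S_n=\big\{(m\la_1+(n-m)\bar\la_1,\ (2m-n)k_1):\ m=0,\dots,n\big\}.
\]
By Lemma \ref{le2}, we can choose first $\varrho>0$ with $N^2\varrho\le\gamma_1/4$, and then $\kappa\in(0,k_1)$, so that:
\begin{itemize}
\item $\cl(z,k)$ is invertible whenever $|z-\la'|=n^2\varrho$ and $|k-k'|\le n\kappa$ for some $(\la',k')\in S_n$, $n\le N$;
\item $\la(k)$ is defined and $|\la(k)-\la_1|<\varrho$ for $|k-k_1|\le\kappa$.
\end{itemize}

We say that a function has \emph{type $(n,r)$} if it is a sum, over $(\la',k')\in S_n$, of integrals $\int e^{\la t}\,d\mathsf F(\la)$ of the following kind. The vector measure $\mathsf F$ is supported in $|\la-\la'|\le r$ and has finite variation in every $H^\ell(\Omega)$. Its values have $y$ frequencies in $|k-k'|\le n\kappa$.

Types add under multiplication. They are preserved by derivatives, by complex conjugation, and by multiplication by functions of $x$ that are bounded with all derivatives. If $f=\int e^{\la t}d\mathsf F$ is one of the above integrals and $r<n^2\varrho$, then by Cauchy's formula
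\begin{equation}
\label{contour}
Z=\frac1{2\pi i}\oint_{|z-\la'|=n^2\varrho}e^{zt}\,\cl(z,D_y)^{-1}\int\frac{d\mathsf F(\la)}{z-\la}\,dz
\end{equation}
solves $\cl Z=f$. This solution has type $(n,n^2\varrho)$.

Let $\zeta_k(x)=(\eta,\vp,\si)$ be the eigenfunction given by $Y(x;\la(k),k^2)$. It decays exponentially, uniformly for $|k-k_1|\le\kappa$. Define
\[
Z_1=\Re\int_{|k-k_1|\le\kappa}e^{\la(k)t+iky}\zeta_k\,dk\ \text{ on }\R^2,\qquad
Z_1=\Re\big(e^{\la_1t+ik_1y}\zeta_{k_1}\big)\ \text{ on the cylinder}.
\]
By Cauchy's formula, $Z_1$ has type $(1,\varrho)$. Insert $Z^a=(H,\vp_c,\Sigma)+Z_1+\dots+Z_N$ into \eqref{pot} and expand, counting $Z_n$ as a term of order $n$. At order $n\ge2$ we must solve $\cl Z_n=f_n$. Here $f_n$ is a sum of products of derivatives of $Z_{n_1},\dots,Z_{n_l}$, with $l\ge2$ and $\sum n_i=n$. Since $\sum n_i^2<n^2$, formula \eqref{contour} applies. Taking real parts, we get a real $Z_n$ of type $(n,n^2\varrho)$.

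For $t\le0$, the function $Z_n$ and its time derivatives are $O(e^{ngt})$ in every $H^\ell$. Therefore, as $t\to-\infty$, $Z^a$ solves \eqref{pot} with an error $O(e^{(N+1)gt})$ in the same sense. Set
\[
u^a=\nabla\vp^a-\frac{\nabla\si^a}{h^a},\qquad w^a=\frac{3\si^a}{(h^a)^2},\qquad
p^a=(h^a)^2\Big(\frac12+\frac{\dot w^a}3\Big).
\]
By \eqref{kelvin}, $W^a=(h^a,u^a,w^a)$ satisfies \eqref{transport} with pressure $p^a$, as well as $\nabla\cdot u^a+w^a/h^a=0$, up to errors of that size. The material derivative of the last relation shows that $p^a$ satisfies \eqref{pressure} up to such an error too. So $p^a$ may be replaced by $p[W^a]$, and \eqref{energy} holds with $\|G\|_{H^3}\le Ce^{(N+1)gt}$.

\subsection{End of the proof}
At a time $t=-T_1$, with $T_1$ large, take $h=h^a$ and $\vp=\vp^a$. Determine $\si$ and $u$ by solving the last equation of \eqref{pot} exactly. This is a linear elliptic equation for $\si$, with the same operator as in \eqref{pressure}. Put $w=3\si/h^2$. These data are a potential flow with $w=-h\nabla\cdot u$, and
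\[
\|R(-T_1)\|_{H^3}\le Ce^{-(N+1)gT_1},\qquad \|W(-T_1)-W_c\|_{H^\ell}\le C_\ell\,e^{-gT_1}.
\]
Since $(N+1)g>C_0$, inequality \eqref{energy} and a continuity argument give
\[
\|R(t)\|_{H^3}\le Ce^{(N+1)gt},\qquad -T_1\le t\le-T_0,
\]
with $C$ and $T_0$ independent of $T_1$. In particular, the solution exists on this interval.

By Plancherel's theorem, the contribution of $Z_1$ to $u_2$ has $L^2$ norm at least $c_1e^{(\gamma_1+\varrho)t}\ge c_1e^{5\gamma_1t/4}$ for $t\le0$, where $c_1>0$. All other contributions are $O(e^{2gt})$. Hence
\[
\|u_2(-T_0)\|_{L^2}\ge c_1e^{-5\gamma_1T_0/4}-Ce^{-3\gamma_1T_0/2}=:\delta_0 ,
\]
which is positive once $T_0$ is fixed large enough. It remains to choose $T_1>T_0$ with $C_\ell e^{-gT_1}\le\delta$, and to shift time. \qed

\section{Proof of Theorem \ref{th3}}
As in \cite{HSS}, we reduce to a scalar Sturm--Liouville operator of Morse index one and use the sign of a derivative in $c$. A comparison argument on the half line takes the place of the counting formula. The notation introduced in this section is local to it.

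\subsection{Reduction to a scalar operator}
In the mass coordinate, $dm=h\,dx-hu\,dt$, the one dimensional system is
\[
(1/h)_{tt}=-p_{mm},\qquad h_{tt}=3p/h^2-3/2 .
\]
Let $z=\sqrt3(ct-m)$ and $\ve=c^{-2}$, and let $h(z)$ now denote the profile of the wave. Put $U=1-1/h$, $\rho=h^{-2}$ and $U_0=U(0)$. Then $h$ is even, $h(0)=1/\ve$, and
\begin{equation}
\label{profile}
h''=\rho\Big(U+\frac\ve2\Big)-\frac\ve2,\qquad h'=U\sqrt{1-\ve h}\quad(z\le0).
\end{equation}
So $h''(0)=-\ve U_0^2/2$ and $U'=\rho h'$. On $(-\infty,0)$ the ratio $U'/U=\rho\sqrt{1-\ve h}$ decreases, so $U$ is log-concave there. Let
\[
\mathsf L=\p_z^2-\rho^2+\frac{2U+\ve}{h^3},\qquad f=zh'-2\ve\,\p_\ve h=(z\p_z+c\p_c)h .
\]
Differentiating \eqref{profile} in $z$ and in $\ve$ gives
\begin{equation}
\label{kernel}
\mathsf Lh'=0,\qquad \mathsf Lf=2\rho U,\qquad f(0)=2/\ve,\quad f'(0)=0 .
\end{equation}
By \eqref{values}, $\int_{-\infty}^0U^2dz=\sqrt3E/(2c^2)=2(sc-\theta)$. Therefore
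\begin{equation}
\label{slope}
2\int_{-\infty}^0\rho Uf\,dz=(c\p_c-1)\int_{-\infty}^0U^2\,dz=2(sc+\theta)>0 .
\end{equation}

Suppose that $\la=\sqrt3c\mu>0$ is an eigenvalue, with eigenfunction $Y$ of \eqref{ode}. The perturbation of the depth at fixed $m$ is $n=\eta+jH'/(\la H)$, and it decays exponentially. It is not zero. Otherwise $(1/h)_t=u_m$ shows that the perturbation of $u$ at fixed $m$ vanishes too. Then $(\eta,v)$ is a pointwise multiple of $(H',V')$, so $j=V\eta+Hv=0$, and the mode is trivial.

With $D=\p_z+\mu$, and $c^2\pi$ the perturbation of the pressure, we have
\[
D^2(\rho n)=\pi'',\qquad D^2n+\frac{2U+\ve}{h^3}\,n=\rho\pi .
\]
Let $\chi$ solve $\chi''=\rho n$ and decay at $-\infty$. Then $\pi=D^2\chi$. The functions
\[
N=e^{\mu z}n,\qquad X=e^{\mu z}\chi',\qquad \Theta=\mu e^{\mu z}\chi
\]
satisfy
\begin{equation}
\label{NX}
\mathsf LN=\mu\rho(2X+\Theta),\qquad X'=\mu X+\rho N,\qquad \Theta'=\mu(\Theta+X).
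\end{equation}
By \eqref{NX}, the expression
\[
N(-z)N'(z)+N(z)N'(-z)+\mu\big[X(-z)(X+\Theta)(z)+X(z)(X+\Theta)(-z)\big]
\]
is constant. The exponential factors cancel in each product, and $\chi$ grows at most linearly, so the expression tends to zero as $z\to+\infty$. Hence
\begin{equation}
\label{zero}
NN'+\mu X(X+\Theta)=0\qquad\text{at }z=0 .
\end{equation}
We show that the left side is in fact positive.

\subsection{Monotonicity on the half line}
The fourth order equation for $\chi$ has the limiting characteristic equation $(\nu+\mu)^2(1-\nu^2)=\ve\nu^2$. This is \eqref{char} with $\tau=0$ and $\nu$ replaced by $-\sqrt3\nu$. So exactly one root has nonnegative real part, and that root is real and positive. After multiplying by a constant, we may assume that $N,X,\Theta$ are real, and positive near $-\infty$. From \eqref{kernel} and \eqref{NX},
\begin{equation}
\label{wronskian}
h'N'-h''N=\mu\int_{-\infty}^zU'(2X+\Theta).
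\end{equation}
Thus $N/h'$ increases as long as $X,\Theta>0$, while $X,\Theta$ increase as long as $N>0$. It follows that all three are positive on $(-\infty,0)$, and that $N/h'$ increases there.

Let $X_1=\int_{-\infty}^z\rho N=\int_{-\infty}^zU'\,(N/h')$. Then $X_1/U$ is a running average of an increasing function, so it increases. Solving \eqref{NX} gives
\[
X(z)=X_1(z)+\mu\int_0^\infty e^{\mu r}X_1(z-r)\,dr,\qquad
\Theta(z)=\mu\int_0^\infty e^{\mu r}X(z-r)\,dr .
\]
By log-concavity, $U(z-r)/U(z)$ increases in $z<0$ for each $r>0$. Hence $X/U$ and $\Theta/U$ increase. All integrals below are over $(-\infty,0)$. We conclude that
\begin{equation}
\label{averages}
\int U'X=\vartheta\,U_0X(0)\ \text{ with }0<\vartheta\le\tfrac12,\qquad \int U'\Theta\le\tfrac12U_0\Theta(0).
\end{equation}

\subsection{The values at the crest}
By \eqref{wronskian} at $z=0$ and \eqref{averages},
\begin{equation}
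\label{N0}
0<N(0)\le\frac\mu{\ve U_0}\big(4\vartheta X(0)+\Theta(0)\big).
\end{equation}
Next, \eqref{kernel} gives $h'f'-h''f=U^2$. So $f/h'$ increases on $(-\infty,0)$, and $f$ changes sign there at most once, from negative to positive. As $(2X+\Theta)/U$ is positive and increasing, \eqref{slope} implies $\int\rho f(2X+\Theta)\ge0$. Green's formula for $N$ and $f$ now yields
\[
-\frac2\ve N'(0)=2\int U\rho N-\mu\int\rho f(2X+\Theta)<2\int UX'=2(1-\vartheta)U_0X(0).
\]
Combining this with \eqref{N0}, we find at $z=0$
\[
-NN'<\mu(1-\vartheta)X\,(4\vartheta X+\Theta)\le\mu X(X+\Theta).
\]
This contradicts \eqref{zero}. \qed

\end{document}
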